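# A Short Proof of the $O(n^2)$ Bound for Alternating Büchi Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chatterjee and Henzinger proved that the winning set of an alternating Büchi game with $n$ vertices can be computed in $O(n^2)$ time. Their proof and its later versions rest on a hierarchy of sparsified game graphs. We give a short, self-contained proof that does not use these graphs. After a simple normalization, the game can be solved by deletions in which a player-1 vertex always takes all of its neighbours with it. It is then enough to try player-1 vertices of small degree first: a vertex of small degree is cheap to examine, and deleting a vertex of large degree pays for the search.

## 1 Introduction

Let $(V,E)$ be a directed graph with $n$ vertices and $m$ edges, in which each vertex is owned by player 1 or by player 2, and let $B\subseteq V$. A token travels through the graph forever, and the owner of its current vertex selects the next edge. In the *alternating Büchi game problem* we must find the start vertices from which player 1 can force infinitely many visits to $B$. If one visit is enough, the problem is alternating reachability, which takes linear time [2, 11].

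Büchi games model liveness requirements in the synthesis and verification of open systems [1, 13]. The classical algorithm [9, 12, 15] solves up to $n$ reachability games and takes $O(n\cdot m)$ time. After improvements by logarithmic factors [7, 8], Chatterjee and Henzinger [4, 5] obtained the bound $O(n^2)$ by adapting a graph decomposition of Henzinger, King and Warnow [10]. Their argument has since been presented again and extended in [3], [6] and [14, Section 5.3.2].

To our knowledge, every existing proof of the bound works with sparsified games $G_1,\dots,G_{\log n}$. An edge $(u,v)$ is kept in $G_i$ if $u$ has at most $2^i$ outedges, or if it is among the first $2^i$ inedges of $v$ in an order that favours player 2. Certain vertices that have lost outedges become extra targets for player 1. One then shows that a closed set found in $G_i$ is closed in the full game, and conversely that a closed set with a small player-2 attractor survives in $G_i$. Both directions treat the vertices of the two players separately.

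**Our contributions.** We prove the same deterministic $O(n^2)$ bound, for all game graphs, without citing any earlier result. The proof has two ingredients.

1. We put the game in a bipartite form with at most $3n$ vertices, in which player 2 owns every Büchi vertex. There the game is solved by one rule: *if every successor of a set $T$ of player-1 vertices is a non-Büchi predecessor of $T$, delete $T$ and its predecessors.*
2. This rule deletes every neighbour of every vertex of $T$. So a single quantity, the degree of a player-1 vertex, measures both the cost of examining the vertex and the gain from deleting it.

A degree threshold now merely limits which vertices may be put in $T$, and the condition on $T$ is the same for all thresholds. Hence there is nothing to transfer between a sparse game and the full game. The ordering of inedges, the vertex colours, the extra targets and the player-2 attractor computation all disappear. The central counting step (Lemma 3.5) takes a few lines.

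Several ideas are inherited. Doubling a degree threshold and charging $O(n)$ time to each deleted vertex come from [4, 10]. Lemma 3.5 merges two counting arguments of [4], namely Cases 1 and 2b in the proof of Lemma 3.8 there. Making a game bipartite is folklore, and Lemma 3.2 uses the standard counter technique of [2, 11]. What we add is the observation that, in the right bipartite form, omitting player-1 vertices of large degree does the work of the whole decomposition. The results of [4] on end-components and on dynamic algorithms are not treated here.

Section 2 fixes the terminology, and Section 3 contains the proof.

## 2 Definitions

**Alternating game graphs.** A *game graph* $G=((V,E),(V_1,V_2))$ is a finite directed graph with $E\subseteq V\times V$, together with a partition of $V$ into the vertices $V_1$ of player 1 and the vertices $V_2$ of player 2. The successors and predecessors of $v$ form the sets $\mathsf{Out}(v)$ and $\mathsf{In}(v)$, and $\mathsf{Out}(v)$ is never empty. The graph is given by adjacency lists. Note that $m\le n^2$.

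*Plays and strategies.* A *play* is an infinite path. A *strategy* for player $\ell$ assigns to each finite path ending in a vertex $v\in V_\ell$ a successor of $v$. It is *memoryless* if this successor depends on $v$ alone. A play *follows* the strategy if all its moves from $V_\ell$ are the assigned ones.

*Objectives.* Fix a set $B\subseteq V$ of *Büchi vertices*. Player 1 wins the plays that visit $B$ infinitely often, and player 2 wins all other plays.

*Winning strategies and sets.* The *winning set* $W_\ell$ consists of the vertices $v$ for which player $\ell$ has a strategy that wins every play that starts at $v$ and follows it. The sets $W_1$ and $W_2$ are disjoint, since two such strategies could be played against each other. The strategies constructed below are memoryless, so the result is unchanged if only memoryless strategies are admitted, as in [4].

## 3 Algorithms for Büchi Games

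We first introduce normal games and traps. We then show that removing traps in any order solves the game, and finally we choose an order that is fast.

*Normal games.* A game is *normal* if every edge joins vertices of different players and $B\subseteq V_2$.

LEMMA 3.1. *From a game on $n$ vertices one can build, in $O(n+m)$ time, a normal game on at most $3n$ vertices that contains the original vertices and preserves their winners.*

*Proof.* Keep $B$, give all of $V$ to player 2, and discard the old edges. Add the following player-1 vertices, where $V_1$, $V_2$, $\mathsf{In}$ and $\mathsf{Out}$ refer to the original game:

- for each $v\in V_1$, a vertex $a_v$ with the single predecessor $v$ and with successors $\mathsf{Out}(v)$;
- for each $w\in V$, a vertex $b_w$ with predecessors $\mathsf{In}(w)\cap V_2$ and with the single successor $w$.

The new game is normal. An old move $v\to w$ becomes $v\to a_v\to w$ if $v\in V_1$, and $v\to b_w\to w$ if $v\in V_2$. These are all the two-edge paths that start in $V$, and in both cases $w$ is chosen by the original owner of $v$. Thus plays and strategies from a vertex of $V$ correspond in the two games, and corresponding plays make the same visits to $B$. ∎

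Until Theorem 3.2 the game is assumed to be normal.

*Traps.* The algorithms delete vertices, and a vertex is *live* until it is deleted. Write $\mathsf{in}(v)$ and $\mathsf{out}(v)$ for the live predecessors and the live successors of $v$. For a set $T$, let $\mathsf{in}(T)$ and $\mathsf{out}(T)$ be the corresponding unions over $v\in T$. A *trap* is a set $T$ of live player-1 vertices such that

$$\mathsf{out}(T)\subseteq \mathsf{in}(T)\setminus B. \tag{1}$$

In words, every live move out of $T$ leads to a non-Büchi vertex from which player 2 can return to $T$. The empty set is a trap, and so is a single live player-1 vertex with no live successor. To *remove* a trap $T$ is to delete $T\cup\mathsf{in}(T)$. By (1), this deletes all live neighbours of $T$.

A union of traps is a trap. Hence every set of live player-1 vertices contains a unique largest trap.

LEMMA 3.2. *Let $L$ be a set of live player-1 vertices, given with the lists $\mathsf{in}(v)$ and $\mathsf{out}(v)$ for $v\in L$. If these lists have total length $s$, then the largest trap in $L$ can be found in $O(n+s)$ time.*

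*Proof.* Start with $T:=L$, and call a live player-2 vertex *blocked* if it lies in $B$ or has no edge into $T$. As long as some vertex of $T$ has a blocked successor, drop that vertex from $T$. The final set satisfies (1). It also contains every trap $T'\subseteq L$, because no vertex of $\mathsf{out}(T')$ is blocked while $T'\subseteq T$.

For the time bound, use the given lists to record, for each live player-2 vertex, its predecessors in $L$ and a count of its edges into $T$. When $v$ is dropped, decrement the counts of the vertices in $\mathsf{in}(v)$. When a vertex is first blocked, initially or because its count reaches zero, queue its predecessors in $L$ to be dropped. Each list entry is handled a constant number of times. ∎

### 3.1 Classical algorithm for Büchi games

The following procedure is the classical algorithm in the language of traps, except that the player-2 attractor is replaced by a single predecessor step.

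> While there is a non-empty trap, choose one and remove it. Then output the live vertices.

Each removal deletes a vertex, so the procedure terminates. The next two lemmas hold no matter how the traps are chosen.

LEMMA 3.3. *Every vertex that is live on termination belongs to $W_1$.*

*Proof.* A live player-2 vertex has only live successors, since it would have been deleted together with any trap containing one of them.

No non-empty set of live player-1 vertices satisfies (1). By repeatedly picking a violating vertex from those that remain, we can list the live player-1 vertices as $v_1,\dots,v_r$ so that each $v_i$ has a live successor $\sigma(v_i)$ that lies in $B$ or has no edge into $\{v_i,\dots,v_r\}$.

A play that starts at a live vertex and follows $\sigma$ stays among the live vertices. Whenever it moves $v_i\to\sigma(v_i)\to v_j$ with $\sigma(v_i)\notin B$, we have $j<i$. The index cannot decrease forever, so the play visits $B$ infinitely often. ∎

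LEMMA 3.4. *Every deleted vertex belongs to $W_2$.*

*Proof.* Let $T_1,T_2,\dots$ be the removed traps, in order, and give *rank* $j$ to the vertices deleted in the removal of $T_j$. A player-2 vertex of rank $j$ has an edge into $T_j$. Let player 2 take such an edge, which preserves the rank.

A player-1 vertex of rank $j$ lies in $T_j$. Each of its successors was either deleted earlier, and has smaller rank, or was live when $T_j$ was chosen. In the latter case it has rank $j$ and is not in $B$, by (1).

So a play that starts at a deleted vertex and follows this strategy stays among the deleted vertices, and its rank never increases. Only moves of player 1 enter $B$, and each move that does so lowers the rank. Hence $B$ is visited finitely often. ∎

Since $W_1$ and $W_2$ are disjoint, we obtain the following.

THEOREM 3.1. (CORRECTNESS) *For every choice of traps, the procedure outputs $W_1$.*

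### 3.2 New algorithm

**Notations.** The *degree* of a live player-1 vertex $v$ is $\max(|\mathsf{in}(v)|,|\mathsf{out}(v)|)$. Let $L_k$ be the set of live player-1 vertices whose current degree is at most $k$.

**The new algorithm** LOWDEGREEFIRST.

1. Set $k:=1$.
2. Compute the largest trap $T$ in $L_k$.
3. If $T\ne\emptyset$, remove $T$ and go to Step 1.
4. If $k<n$, set $k:=2k$ and go to Step 2.
5. Output the live vertices.

At Step 5 we have $k\ge n$, so $L_k$ contains all live player-1 vertices and there is no non-empty trap. The algorithm is therefore an instance of the procedure of Section 3.1, and it outputs $W_1$.

**Running time analysis.** We show that a removal at threshold $k$ deletes more than $k/2$ vertices, and that the searches leading to it cost $O(nk)$.

LEMMA 3.5. *If Step 3 removes a trap $T$ at threshold $k$, then it deletes more than $k/2$ vertices.*

*Proof.* For $k=1$ this holds because $T\neq\emptyset$. For $k>1$, the preceding search found no non-empty trap in $L_{k/2}$, and nothing has been deleted since. So $T$ contains a vertex of degree greater than $k/2$, and all live neighbours of that vertex are deleted. ∎

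LEMMA 3.6. LOWDEGREEFIRST *can be implemented to run in $O(n^2)$ time.*

*Proof.* Each player-1 vertex keeps its predecessors and its successors in two linked lists. Deleting a vertex only marks it. In Step 2, read both lists of every live player-1 vertex from the front, unlinking marked entries, and stop at the end of the list or after $k+1$ live entries. This yields $L_k$ together with the lists $\mathsf{in}(v)$ and $\mathsf{out}(v)$ for $v\in L_k$, whose total length is at most $2nk$. An entry is unlinked at most once, so unlinking costs $O(m)$ over the whole run. Apart from this, Steps 2 and 3 take $O(nk)$ time by Lemma 3.2.

Split the run into *phases*, each beginning at Step 1. A phase whose last threshold is $k$ costs

$$O\bigl(n\cdot(1+2+4+\dots+k)\bigr)=O(nk).$$

Every phase but the final one ends with a removal. By Lemma 3.5, the last thresholds of these phases sum to at most $2n$. The final phase has $k<2n$. The total time is thus $O(m+n^2)=O(n^2)$. ∎

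THEOREM 3.2. *For every game graph with $n$ vertices and every set $B$ of Büchi vertices, the winning set $W_1$ can be computed deterministically in $O(n^2)$ time.*

*Proof.* Build the normal game of Lemma 3.1, run LOWDEGREEFIRST on it, and return the original vertices in the output. The answer is correct by Lemma 3.1 and Theorem 3.1. The normal game has at most $3n$ vertices, so Lemma 3.6 bounds the time by $O(n^2)$. ∎
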